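\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[The Muskat problem without far-field conditions]{The Muskat problem in 2D without far-field conditions: well-posedness, pseudolocality, and unconditional uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable two-dimensional Muskat problem with equal viscosities and no surface tension, without prescribing the behavior of the interface at infinity. We prove existence on $[0,T]$ whenever the Zygmund seminorm of the initial graph on scales below $T$ is smaller than an absolute constant. This covers all functions with uniformly continuous, possibly unbounded, derivative. A second existence theorem allows much faster growth and covers all polynomials. In both cases the solution is instantly real-analytic in space, and up to translations it is unique among all classical solutions, with no condition at infinity and no bound on the slope. The proofs rest on a pseudolocality theorem. We also construct smooth graphs of bounded curvature, whose second derivative grows arbitrarily slowly, from which no classical solution starts.
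\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

The Muskat problem \cite{Mu} describes two immiscible fluids moving through a porous medium according to Darcy's law. We treat the planar case with equal viscosities and no surface tension, the heavier fluid lying below the graph of a function $f(t,\cdot)$. For interfaces that flatten at infinity the problem reduces, after rescaling time, to
\begin{equation}\label{M}
 f_t(t,x)=\PV\int_\R\frac{y\,(f_x(t,x)-f_x(t,x-y))}{y^2+(f(t,x)-f(t,x-y))^2}\,dy,\qquad f(0)=f_0,
\end{equation}
cf. \cite{CG}. Matioc \cite[Theorems 1.1 and 1.3]{Ma} proved that for $f_0\in H^s(\R)$, $s\in(3/2,2)$, this problem has a unique maximal solution in
\[
C([0,T_+),H^s(\R))\cap C((0,T_+),H^2(\R))\cap C^1((0,T_+),H^1(\R)).
\]
For $t>0$ this solution is real-analytic, also as a map into each $H^k(\R)$, and it is global if its $H^s$-norm stays bounded on bounded time intervals.

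The regularity required of $f_0$ has since been lowered to subcritical $L_p$-Sobolev spaces \cite{AM} and to the critical spaces $H^{3/2}$ \cite{AN}, $\dot C^1\cap L_2$ \cite{CNX}, and $B^{1+1/p}_{p,1}$ \cite{AMW}. All these spaces impose decay. Nondecaying interfaces are treated under monotonicity or slope conditions in \cite{DLL,Ca,Ca2}, and small corners with linear growth in \cite{GGHP}. The results closest to ours are due to Zlato\v{s} and S\'anchez. Zlato\v{s} \cite{Zl} proved well-posedness when $f_0'$ is uniformly locally in $H^2$ and the increments of $f_0$ over long distances $d$ are $O(d^{1-\gamma})$, $\gamma>0$. He also observed that the integral in \eqref{M} may diverge for linear growth. S\'anchez \cite{Sa} constructed solutions of the form $x^2+ct+g$ with $g\in H^s(\R)$, $s\ge3$. In these works uniqueness, where it is proved, holds in a class that restricts the solution at infinity.

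In this paper we remove the far-field assumptions. The divergence in \eqref{M} only reflects the fact that Darcy's law determines the velocity up to a uniform flow. Set
\[
z(t,x):=(x,f(t,x)),\qquad n:=(-f_x,1),\qquad K_r(P):=\frac{P}{r^2+|P|^2}\quad(P\in\R^2,\ r\ge0).
\]
We consider the problem
\begin{equation}\label{P}
 f_t(t,x)=\int_\R\big[K_0(z(t,y)-z(t,x))-K_1(z(t,y))\big]\cdot n(t,x)\,dy+c(t)\cdot n(t,x),\qquad f(0)=f_0 .
\end{equation}
The integral converges absolutely for \emph{every} $C^2$ graph. A \emph{classical solution} on $[0,T]$ is a function $f\in C([0,T]\times\R)$, with $f_t,f_x,f_{xx}\in C((0,T]\times\R)$, that satisfies \eqref{P} for some $c\in C([0,T],\R^2)$. Nothing is assumed at infinity. We call $f$ \emph{normalized} if $c=0$. As shown in Section \ref{S2}, every classical solution is a time-dependent translate of a normalized one, and \eqref{M} corresponds to a particular choice of $c$.

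Our first result involves only the local seminorm
\[
[f_0]_T:=\sup_{x\in\R,\ 0<y\le T}\frac{|f_0(x+y)-2f_0(x)+f_0(x-y)|}{y}.
\]

\begin{thm}[Well-posedness: no far-field condition]\label{MT1}
There is an absolute constant $\e_0>0$ such that, if $f_0\in C(\R)$ and $[f_0]_T\le\e_0$, the following hold.
\begin{itemize}
\item[$(i)$] Problem \eqref{P} has a normalized classical solution $f$ on $[0,T]$.
\item[$(ii)$] Every normalized classical solution on $[0,T']$, $T'\le T$, coincides with $f$.
\item[$(iii)$] For $t\in(0,T]$ the function $f(t,\cdot)$ is real-analytic, and the curvature of its graph is at most $1/t$ in modulus.
\item[$(iv)$] If data satisfying the hypothesis converge locally uniformly, then so do the solutions.
\end{itemize}
\end{thm}

The hypothesis holds for small $T$ if $f_0'$ is uniformly continuous, and it allows quadratic growth. It also holds for small $T$ for every element of $H^{3/2}(\R)$, or of $B^{1+1/p}_{p,q}(\R)$ with $p,q<\infty$. Faster growth is covered by the next theorem, where $\langle x\rangle:=(1+x^2)^{1/2}$ and $z_0(x):=(x,f_0(x))$.

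\begin{thm}[Well-posedness: fast growth]\label{MT2}
For each $S\ge1$ there is $T=T(S)>0$ such that $(i)$--$(iv)$ hold for all $f_0\in C^2(\R)$ with
\begin{equation}\label{HS}
\frac{|f_0''(x)|}{1+f_0'(x)^2}\le S,\qquad \int_\R\frac{\langle f_0'(x)\rangle+\langle f_0'(y)\rangle}{1+|z_0(x)-z_0(y)|^2}\,dy\le S\qquad\text{for all $x\in\R$}.
\end{equation}
\end{thm}

Every polynomial satisfies \eqref{HS} for some $S$. Indeed, its graph has length $O(r)$ in balls of radius $r$, which controls the term with $\langle f_0'(y)\rangle$. If the degree is $d\ge2$ and $|x|$ is large, then $\langle f_0'(x)\rangle\le C\langle f_0'(y)\rangle$ for $|y|\ge|x|/2$, while $|z_0(x)-z_0(y)|\ge c|x|^d$ for $|y|\le|x|/2$. The functions $e^x$ and $e^{x^2}$ are admissible for similar reasons.

One might hope that every smooth graph, or at least every graph of bounded curvature, generates a solution. This is false.

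\begin{thm}[Nonexistence]\label{MT3}
Let $\phi:[0,\infty)\to[0,\infty)$ tend to infinity. There is $f_0\in C^\infty(\R)$ such that $f_0''/(1+f_0'^2)$ is bounded,
\[
|f_0(x)|+|f_0'(x)|+|f_0''(x)|\le\phi(|x|)\qquad\text{for all $x\in\R$},
\]
and \eqref{P} has no classical solution on $[0,T]$ for any $T>0$.
\end{thm}

Thus a bound on $f_0''$ suffices for local existence, while no unbounded majorant does. Moreover, the integral condition in \eqref{HS} cannot be omitted. For decaying data we obtain a lifespan and a continuation criterion in which the slope does not appear.

\begin{cor}\label{Cor}
Let $f$ be the maximal solution of \eqref{M} with $f_0\in H^s(\R)$, $s\in(3/2,2)$. Every classical solution of \eqref{P} with this initial value is a translate of $f$ as long as both exist. If $T_+<\infty$, then
\[
[f(t)]_{T_+-t}>\e_0\qquad\text{for all $t\in[0,T_+)$}.
\]
In particular, $T_+\ge c_s\|f_0\|_{\dot H^s}^{-1/(s-3/2)}$.
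\end{cor}

We do not claim that the hypotheses on $f_0$, or any Sobolev norm, persist in time. Large corners and surface tension are not treated.

The main tool is the pseudolocality Theorem \ref{PL}. It says that a piece of the interface which is initially close to a line, however steep, becomes smooth regardless of what the rest of the graph does. Its use for uniqueness is modeled on Ricci flow \cite{Pe,Ch}. The passage from flatness to smoothness in Section \ref{S3} is in the spirit of Savin \cite{Sav}. It combines the doubling of variables of \cite{IL} with a nonlinear lower bound as in \cite{CV,CGSV}. In Section \ref{S5} we compare Lagrangian flows, following Loeper \cite{Lo}, and use a one-sided bound on the Hessian of the pressure, an idea going back to Brenier \cite{Br}. Analyticity follows from complex characteristics; for other uses of the complexified equation see \cite{CCFGL,Sh}. The first examples of overturning graphs were given in \cite{CCFGL}.

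\section{The equations of motion and the regularized velocity}\label{S2}

Unless stated otherwise, $C$ and $c$ are positive absolute constants. We write $\Gamma(t)$ for the graph of $f(t,\cdot)$, and $\Omega_\pm(t)$ for the open regions above and below it. We fix an even function $\chi\in C^\infty(\R,[0,1])$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. We often use that the maximum over a compact set of a family of $C^1$ functions of time is locally Lipschitz, and that its derivative is almost everywhere the time derivative at any maximizer.

For $r>0$ and $P\in\R^2$ let
\[
V^r(t,P):=\int_\R\big[K_r(z(t,y)-P)-K_1(z(t,y))\big]\,dy,\qquad m_r(t,P):=\int_\R\frac{dy}{r^2+|z(t,y)-P|^2}.
\]
For $P\notin\Gamma(t)$ the same formula with $r=0$ defines $V:=V^0$. The fields $V^r$, $r>0$, are continuous in $t$ and smooth in $P$. Since $|z(t,y)-P|\ge|y-P_1|$, we have for every continuous graph
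\begin{gather}
m_r\le \pi/r,\qquad m_r(t,P')\le Cm_r(t,P)\quad\text{if $|P-P'|\le20r$},\label{m}\\
|\nabla^jV^r|\le C_jr^{1-j}m_r\quad(j\ge1),\qquad|\p_rV^r|\le m_r.\label{dV}
\end{gather}
As $V^1(t,0)=0$, comparison with $V^{2+|P|}$ gives
\begin{equation}\label{log}
|V^r(t,P)|\le C\big(\log(2+|P|)+|\log r|\big).
\end{equation}
A solution of $\dot P=V^r(t,P)$ is called an \emph{$r$-trajectory}. It exists for all times and is determined by its value at one time.

If $f$ solves \eqref{P} and $\xi\in C^1([0,T],\R^2)$, then $f(t,x+\xi_1(t))-\xi_2(t)$ solves the equation with $c$ replaced by $c+V^1(t,\xi)-\dot\xi$. Solving $\dot\xi=c+V^1(t,\xi)$, $\xi(0)=0$, we obtain a normalized solution.

If $f$ is bounded, then $\PV\int K_1(z(t,y))\,dy$ exists and is continuous in $t$. With this choice of $c$, the right-hand sides of \eqref{P} and \eqref{M} differ by the integral of $\p_y\arctan\frac{f(y)-f(x)}{y-x}$, which is zero. In particular, the solutions of \cite{Ma} are classical solutions.

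From now on all solutions are normalized, unless they are said to solve \eqref{M}. The following lemma holds without any information on the interface.

\begin{lemma}\label{L1}
There are $c_1,C_1>0$ with the following properties. Let $f$ be a classical solution, $Z$ an $r$-trajectory, and $I(t):=\int_0^tm_r(s,Z(s))\,ds\le\pi t/r$.
\begin{itemize}
\item[$(i)$] If $\dist(Z(0),\Gamma(0))\ge r$ and $I(t)\le c_1$, then $\dist(Z(t),\Gamma(t))\ge r(1-C_1I(t))\ge r/2$, and $Z$ stays on the same side of the interface.
\item[$(ii)$] Let $|\nu|=1$, $w\ge0$, and $I(t)\le c_1$. If
\[
\{P\in B(Z(0),10r):(P-Z(0))\cdot\nu>w\}\subset\Omega_\pm(0),
\]
then
\[
\{P\in B(Z(t),4r):(P-Z(t))\cdot\nu>w+C_1rI(t)\}\subset\Omega_\pm(t).
\]
\item[$(iii)$] For $t>0$ and $z_*\in\Gamma(t)$ there is $x_0\in\R$ such that, for every $r\ge t$, the $r$-trajectory with $Z(0)=z_0(x_0)$ satisfies $|Z(t)-z_*|\le C_1t\log(2r/t)$.
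\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $d:=\dist(Z,\Gamma)\in[r/2,r]$, let $z=z(t,x)$ be a nearest point, and set $e:=(Z-z)/d=\pm n/|n|$. The ball $B(Z,d)$ misses $\Gamma$, so $K_0(z(y)-z)\cdot e\le1/(2d)$ for all $y\neq x$. Since $(K_0-K_r)(P)=K_0(P)\,r^2/(r^2+|P|^2)$, equation \eqref{P} gives
\[
(0,f_t)\cdot e\le\frac{r^2}{2d}\,m_r(t,z)+V^r(t,z)\cdot e .
\]
By \eqref{m} and \eqref{dV}, $\dot d=(V^r(t,Z)-(0,f_t))\cdot e\ge-Crm_r(t,Z)$ at almost every such time. This proves $(i)$.

$(ii)$ We decrease $c_1$ and use \eqref{m}, \eqref{dV}, and $(i)$. There is $C'$ such that every $r$-trajectory $P$ with $|P(t)-Z(t)|\le5r$ has two properties: $P-Z$ varies by at most $C'rI(t)$ on $[0,t]$, and $\dist(P(0),\Gamma(0))\ge r$ implies $\dist(P(t),\Gamma(t))>r-C'rI(t)$. Given $P_*$ in the second set, choose $P(t)=P_*+(r-C'rI(t))\nu$. If $C_1\ge2C'$, then $B(P(0),r)$ lies in the first set. Hence $P_*\in\Omega_\pm(t)$.

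$(iii)$ Let $\rho:=\pi t/c_1$. By $(i)$, the $\rho$-trajectory $P$ with $P(t)=z_*$ starts within distance $\rho$ of some point $z_0(x_0)$. By \eqref{dV}, $|\dot Z-\dot P|\le C|Z-P|/r+\pi|\log(r/\rho)|$, and Gronwall's lemma applies.
\end{proof}

\section{Flat interfaces: interior regularity}\label{S3}

For $\beta\in(-1,1)$ let $\mu(p):=(1+2\beta p+p^2)^{-1}$. This function is positive, $\mu(0)=1$, and its derivatives are bounded on $[-1/2,1/2]$ uniformly in $\beta$. With $\Delta_sh(x):=(h(x+s)-h(x))/s$, we study the equation
\begin{equation}\label{E}
h_\tau=\int_\R\chi(s)\frac{\Delta_sh-h_x}{s}\,\mu(\Delta_sh)\,ds+W(\tau,x,h)\cdot(-h_x,1),
\end{equation}
where $W=W(\tau,x,v)$ is a given vector field. No bound on $h_x$ is assumed in the next result.

\begin{prop}\label{P1}
Given $C_*\ge1$, there are $\delta_*,C>0$, independent of $\beta$, such that the following holds for $0<\delta\le\delta_*$. Let $h\in C([0,1]\times[-8,8])$ satisfy $|h|\le\delta$, let $h_\tau,h_x,h_{xx}$ be continuous for $\tau>0$, and let \eqref{E} hold for $\tau>0$, $|x|\le7$. Assume that, for $|x|\le8$ and $|v|\le\delta$,
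\begin{equation}\label{W}
|W|+|W_x|+|W_{xx}|\le C_*\delta,\qquad|W_v|+|W_{xv}|+|W_{vv}|\le C_*.
\end{equation}
Then $\|h(1)\|_{C^{2,1/4}([-1,1])}\le C\delta$.
\end{prop}

\begin{proof}
In this proof constants may depend on $C_*$.\medskip

\noindent{\em Step 1: The induction hypothesis.} For $\mathbf x=(x_1,x_2,x_3)$ with $x_1<x_2<x_3$ let
\[
w(\tau,\mathbf x):=\sum_{i=1}^3c_ih(\tau,x_i),\qquad c_1:=-\frac{x_3-x_2}{x_3-x_1},\quad c_2:=1,\quad c_3:=-\frac{x_2-x_1}{x_3-x_1}.
\]
This is the deviation of $h$ at $x_2$ from its chord over $[x_1,x_3]$. Note that $\sum c_i=\sum c_ix_i=0$.

We will choose $J_0,J,\e,s_0,J_1,k_0$, and $\delta_*$ in this order, with $J_12^{-k_0}\le1/2$. Put
\[
\rho_k:=2^{-k},\quad\eta:=2\delta\rho_{k_0}^{-3/2},\quad\theta_k:=J_1(\rho_{k_0}-\rho_k),\quad Q_k:=[\theta_k,1]\times[-5+\theta_k,5-\theta_k].
\]
We claim that, for all $k\ge k_0$,
\begin{equation}\label{Hk}
|w(\tau,(x-2\rho_k,x+s,x+2\rho_k))|\le\eta\rho_k^{3/2}\qquad\text{for $(\tau,x)\in Q_k$, $|s|\le\rho_k$}.
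\end{equation}
This is clear for $k=k_0$. Assume it up to $k$, and let $(\tau,x)\in Q_k$. The slopes $p_j$ of the chords over $[x-2\rho_j,x+2\rho_j]$ satisfy $|p_{k_0}|\le\eta\rho_{k_0}^{1/2}$ and $|p_{j+1}-p_j|\le\eta\rho_j^{1/2}$. Summing, and using $|h|\le\delta$ when $|s|\ge\rho_{k_0}$, we get for $p:=p_k$
\begin{equation}\label{star}
|p|\le C\eta,\qquad|h(\tau,x+s)-h(\tau,x)-ps|\le C\eta(\rho_k+|s|)^{3/2}\quad\text{for $|s|\le2$}.
\end{equation}
Here $C$ does not depend on the parameters listed above.\medskip

\noindent{\em Step 2: The induction step.} Let $\rho:=\rho_{k+1}$, and fix $(\tau_0,x_0)\in Q_{k+1}$, $|s_*|\le1$, and a sign. Consider the triples
\[
x_i=x_0+\rho y+\rho\xi_i,\qquad(\xi_1,\xi_2,\xi_3)=(-2+a_1,s_*,2+a_3),\qquad|y|\le J_1,\quad|a_1|,|a_3|\le1/2,
\]
at times $\tau\in[\tau_0-J_1\rho,\tau_0]$. By \eqref{star} at the point $x_*:=x_0+\rho y$, we have $|w|\le C_0\eta\rho^{3/2}$ for these triples. Define
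\[
\Phi:=\pm\eta^{-1}\rho^{-3/2}w(\tau,\mathbf x)-16C_0(a_1^2+a_3^2)-\e y^2\le C_0,
\]
where $\e\le1$ and $J_1\ge J+1+(C_0/\e)^{1/2}+20C_0J_0$. It suffices to show that
\begin{equation}\label{dec}
\rho\,\p_\tau\Phi\le-\frac1{20J_0}\quad\text{at every maximum point in $(y,a_1,a_3)$ where $\Phi\ge1/2$}.
\end{equation}
Indeed, then $\max\Phi\le1/2$ at time $\tau_0$, and $y=a_1=a_3=0$ gives \eqref{Hk} for $k+1$.

At such a maximum point $|a_1|,|a_3|\le1/4$ and $\e y^2\le C_0$. With $p$ from \eqref{star} at $(\tau,x_*)$, let
\[
u(\xi):=\frac{h(\tau,x_*+\rho\xi)-h(\tau,x_*)-p\rho\xi}{\eta\rho^{3/2}},\qquad\omega(s):=\sum_i\mathsf c_iu(\xi_i+s),\qquad\mathsf c_i:=\pm c_i.
\]
Then $|u(\xi)|\le C\langle\xi\rangle^{3/2}$ for $|\xi|\le2/\rho$, and $\omega(0)\ge1/2$.

Move the single point $x_i$ by $\rho s$, $|s|\le1/4$, and solve the inequality $\Phi\le\max\Phi$ for $u(\xi_i+s)$. Since $|c_i|\ge1/10$, we find that $\mathsf c_iu$ is touched from above at $\xi_i$ by a function with $C^2$-norm at most $C$. Hence
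\begin{equation}\label{touch}
|u'(\xi_i)|\le C,\qquad\mathsf c_i\big(u(\xi_i+s)-u(\xi_i)-su'(\xi_i)\big)\le Cs^2\quad\text{for $|s|\le1/4$}.
\end{equation}
Moving all three points together gives
\begin{equation}\label{D}
D(s):=\omega(0)-\omega(s)+\e(2ys+s^2)\ge0\qquad\text{for $|s|\le J$}.
\end{equation}

By \eqref{W} and \eqref{star}, $W(\tau,x_i,h(x_i))=W(\tau,x_*,h(x_*))+O(\eta\rho)$. Also $h_x(x_i)=p+O(\eta\rho^{1/2})$ and $|W|\le C\eta$. Since $\sum\mathsf c_i=0$, equation \eqref{E} yields
\[
\rho\,\p_\tau\Phi=\sum_i\mathsf c_i\int_\R\chi(\rho s)\frac{\Delta_su(\xi_i)-u'(\xi_i)}{s}\,\mu\big(p+\eta\rho^{1/2}\Delta_su(\xi_i)\big)\,ds+O(\rho^{1/2}+\eta).
\]
We split the integral into three ranges.

For $|s|\le s_0\le1/4$ we discard the negative terms. Where the $i$-th term is positive, \eqref{touch} gives $|\Delta_su(\xi_i)|\le C$, so that $\mu\le4$. This range contributes at most $Cs_0$.

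For $|s|>J$ the argument of $\mu$ is $O(\eta(\rho|s|)^{1/2})+p$. In the terms containing $u'(\xi_i)$ we may subtract $\mu(p)$ by oddness, so they contribute $O(\eta)$. The other terms equal $\sum\mathsf c_i\Theta(\xi_i,u(\xi_i))$, where
\[
\Theta(\xi,v):=\int_{|\zeta-\xi|>J}\chi(\rho(\zeta-\xi))\,\frac{u(\zeta)-v}{(\zeta-\xi)^2}\,\mu\Big(p+\eta\rho^{1/2}\frac{u(\zeta)-v}{\zeta-\xi}\Big)\,d\zeta .
\]
The growth bound on $u$ shows that $\Theta$ has Lipschitz constant $CJ^{-1/2}$ for $|\xi|\le3$, $|v|\le C$. As $\sum\mathsf c_i=0$, these terms contribute $O(J^{-1/2})$.

For $s_0<|s|\le J$ we have $\chi(\rho s)=1$, and replacing $\mu$ by $1$ costs $C(s_0,J)\eta$. What remains is
\[
\int_{s_0<|s|\le J}\frac{\omega(s)-\omega(0)}{s^2}\,ds\le2\e J-\int_{s_0<|s|\le J}\frac{D(s)}{s^2}\,ds .
\]
Let $\varphi$ be a fixed even smooth function with $0\le\varphi\le1$ and $\int\varphi=1$, supported in $[1\le|s|\le2]$. Since $\sum\mathsf c_i=\sum\mathsf c_i\xi_i=0$, Taylor's formula gives
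\[
\Big|\int\omega(s)\varphi(s/J_0)\,ds\Big|=\Big|\int u(\zeta)\sum_i\mathsf c_i\varphi\Big(\frac{\zeta-\xi_i}{J_0}\Big)\,d\zeta\Big|\le CJ_0^{1/2}.
\]
By \eqref{D}, for large $J_0$ and $J\ge2J_0$,
\[
\int_{s_0<|s|\le J}\frac{D(s)}{s^2}\,ds\ge\frac1{4J_0^2}\int D(s)\varphi(s/J_0)\,ds\ge\frac{J_0/2-CJ_0^{1/2}}{4J_0^2}\ge\frac1{10J_0}.
\]
Altogether,
\[
\rho\,\p_\tau\Phi\le-\frac1{10J_0}+C\big(J^{-1/2}+\e J+s_0+\rho_{k_0}^{1/2}\big)+C(s_0,J)\eta,
\]
and the announced order of choices gives \eqref{dec}. Letting $k\to\infty$ in \eqref{star}, we obtain
\begin{equation}\label{C1a}
\|h(\tau)\|_{C^{1,1/2}([-9/2,9/2])}\le C\delta\qquad\text{for $\tau\in[1/2,1]$}.
\end{equation}

\noindent{\em Step 3: The second derivative.} Let $0<\xi\le1/2$, $v:=\Delta_\xi h$, and $h^\theta:=h+\theta\xi v$. For $\tau\ge1/2$ we have $\|v\|_{C^{1/2}([-4,4])}\le C\delta$. For $|x|\le3$, equation \eqref{E} gives $v_\tau=(\mathcal L+\mathcal B)v+F$, where
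\begin{align*}
\mathcal Lv&:=\int\chi(s)\frac{\Delta_sv-v_x}{s}\,ds,\\
\mathcal Bv&:=\int\chi(s)\frac{k_1(x,s)(\Delta_sv-v_x)+k_2(x,s)\Delta_sv}{s}\,ds-W_1(\tau,x+\xi,h(x+\xi))\,v_x,\\
k_1&:=\int_0^1\mu(\Delta_sh^\theta)\,d\theta-1,\qquad k_2:=\int_0^1(\Delta_sh^\theta-h^\theta_x)\,\mu'(\Delta_sh^\theta)\,d\theta,\\
F&:=\int_0^1(W_x+vW_v)(\tau,x+\theta\xi,h^\theta)\,d\theta\cdot(-h_x,1).
\end{align*}
By \eqref{W} and \eqref{C1a}, the functions $k_1$, $k_2$, $F$, and the coefficient of $v_x$ have $C^{1/2}$-norms at most $C\delta$, and $k_2(x,0)=0$. Therefore $k_1(\cdot,s)-k_1(\cdot,0)$ and $k_2(\cdot,s)$ have $C^{1/4}$-norms at most $C\delta|s|^{1/4}$.

The operator $\mathcal L+\pi|D|$ is convolution with a finite measure, so $\mathcal L$ maps $C^{1,1/4}$ boundedly into $C^{1/4}$. Splitting off $k_1(x,0)\mathcal L$, we get
\[
\|\mathcal Bg\|_{C^{1/4}}\le C\delta\|g\|_{C^{1,1/4}}\qquad\text{for $g$ supported in $(-2,2)$}.
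\]
Let $\vartheta(\tau,x)$ be a cutoff supported in $[\tau>1/2,\ |x|<2]$, with $\vartheta(1,\cdot)=1$ on $[-1,1]$. We have
\[
(\Delta_s-\p_x)(\vartheta v)=\vartheta(\Delta_s-\p_x)v+v(\cdot+s)\Delta_s\vartheta-v\vartheta_x,
\]
and the last two terms together have $C^{1/4}$-norm at most $C\delta|s|^{1/4}$. Hence the commutator of $\mathcal L+\mathcal B$ with $\vartheta$, applied to $v$, is $O(\delta)$ in $C^{1/4}$. So $g:=\vartheta v$ satisfies $g(1/2)=0$ and
\[
\|g_\tau+\pi|D|g\|_{C^{1/4}}\le C\delta\big(1+\|g\|_{C^{1,1/4}}\big).
\]
The Schauder estimate for the Poisson semigroup bounds $\sup_\tau\|g\|_{C^{1,1/4}}$ by $C$ times the supremum of the left-hand side. This norm is finite because $h_{xx}$ is continuous. For small $\delta$ it is therefore at most $C\delta$. Letting $\xi\to0$ completes the proof.
\end{proof}

\section{Pseudolocality and a priori estimates}\label{S4}

\begin{thm}[Pseudolocality]\label{PL}
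There is an absolute constant $\delta\in(0,1)$ with the following property. Let $f$ be a classical solution on $[0,T]$, let $x_0,M\in\R$ and $r\ge T/\delta^2$, and put $b:=\langle M\rangle$, $\ell:=T/b^2$. Let $Z$ be the $r$-trajectory with $Z(0)=z_0(x_0)$. Assume that
\begin{itemize}
\item[(a)] $|f_0(x)-f_0(x')-M(x-x')|\le\delta b(\ell+|x-x'|)$ whenever $z_0(x),z_0(x')\in B(Z(0),10r)$;
\item[(b)] $m_r(t,Z(t))\le\pi\delta^2/(bT)$ for $t\in[0,T]$.
\end{itemize}
Then, whenever $z(T,X)\in B(Z(T),r/10)$,
\begin{equation}\label{C2}
\Big\|x\mapsto\frac{f(T,X+\ell x)-f(T,X)-M\ell x}{b\ell}\Big\|_{C^{2,1/4}([-1,1])}\le\frac1{10}.
\end{equation}
Moreover, $|\nabla V(T,P)|\le1/(2T)$ at each $P\notin\Gamma(T)$ for which $z(T,X)$ is a nearest point of $\Gamma(T)$.
\end{thm}

By \eqref{m}, assumption (b) holds automatically if $r\ge bT/\delta^2$. In that case the only hypothesis concerns the initial graph in one ball. Note also that \eqref{C2} bounds the curvature at $z(T,X)$ by $1/T$.

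\begin{proof}
We use the coordinates $P=Z(T\tau)+\bA(x,v)$, where $\bA(x,v):=\ell(x,Mx+bv)$. In these coordinates $\Gamma(T\tau)$ is the graph of a function $g(\tau,\cdot)$. With $\beta:=M/b$ and $L:=r/(b\ell)\ge\delta^{-2}$, we have
\[
|\bA(x,v)|=\frac rL\,q(x,v)^{1/2},\qquad q(x,v):=x^2+2\beta xv+v^2,\qquad\big||x|-|v|\big|\le q^{1/2}\le|x|+|v|.
\]
Furthermore, $\|\bA\|\le2r/L$, $\|\bA^{-1}\|\le2/\ell$, and $\bA(x,v)\cdot(-M,1)/b=\ell v$.\medskip

\noindent{\em Step 1: Confinement to a slab.} Assumption (a) says that $|g(0,x)-g(0,x')|\le\delta(1+|x-x'|)$ for points of the graph in $[q^{1/2}<10L]$. These points therefore satisfy $|v|\le12\delta L$. The two caps $[q^{1/2}<10L,\ \pm v>12\delta L]$ are convex, miss the graph, and contain $(0,\pm13\delta L)$. So they lie in $\Omega_\pm(0)$.

By (b), $rI(T)\le\pi\delta^2\ell L$. Lemma \ref{L1}$(ii)$ shows that, for all $\tau\in[0,1]$, the caps $[q^{1/2}<4L,\ \pm v>13\delta L]$ lie in $\Omega_\pm(T\tau)$. In particular,
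\begin{equation}\label{slab}
|g(\tau,y)|\le13\delta L\quad\text{for $|y|\le3L$},\qquad q(y,g(\tau,y))^{1/2}\ge7L/4\quad\text{for $|y|\ge2L$}.
\end{equation}

\noindent{\em Step 2: The equation for $g$.} We have $g_\tau=b(f_t-\dot Z\cdot n)$ and $b\,\bA\omega\cdot n=T\omega\cdot(-g_x,1)$ for $\omega\in\R^2$. Also
\[
T\ell\,\bA^{-1}K_0(\bA(s,v))=\frac{(s,v)}{q(s,v)}=\Big(\frac1s,0\Big)+\mathcal K(s,v),\qquad\mathcal K(s,v):=\frac1s\Big(\mu\big(\tfrac vs\big)-1,\ \tfrac vs\mu\big(\tfrac vs\big)\Big).
\]
Consequently, for $|x|\le L$ and $1\le\varrho\le L$,
\begin{equation}\label{Eg}
g_\tau=\int\chi(s/\varrho)\frac{\Delta_sg-g_x}{s}\,\mu(\Delta_sg)\,ds+(W^\varrho+W^\infty)(\tau,x,g)\cdot(-g_x,1),
\end{equation}
where
\begin{align*}
W^\varrho(\tau,x,v)&:=\int_{|y|\le2L}\Big(1-\chi\Big(\frac{y-x}\varrho\Big)\Big)\mathcal K(y-x,g(\tau,y)-v)\,dy,\\
W^\infty(\tau,x,v)&:=\Big(\log\frac{2L-x}{2L+x},0\Big)+T\bA^{-1}U(Z+\bA(x,v)),\\
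U(P)&:=\int_\R\big[\mathbf 1_{[|y-Z_1|>2L\ell]}K_0(z(y)-P)-K_r(z(y)-Z)\big]\,dy .
\end{align*}
By \eqref{slab}, $|\nabla^jU|\le Cr^{1-j}m_r(t,Z)$ for $|P-Z|\le5r/4$ and $j=0,1,2$. With (b) we obtain
\begin{equation}\label{Winf}
|\nabla^jW^\infty|\le C\delta^2L^{1-j}\qquad\text{for $|x|\le L$, $|v|\le L/4$, $j=0,1,2$}.
\end{equation}

\noindent{\em Step 3: Confinement to a cone.} Given $|x_1|\le L/4$, let $\zeta=(\zeta_1,\zeta_2)$ solve
\[
\dot\zeta=(W^1+W^\infty)(\tau,\zeta),\qquad\zeta(0)=(x_1,g(0,x_1)).
\]
Put
\[
h(\tau,x):=g(\tau,\zeta_1+x)-\zeta_2,\qquad\Lambda(\tau):=\max_{|\zeta_1+x|\le2L}\frac{|h(\tau,x)|}{\langle x\rangle}.
\]
Then $\Lambda(0)\le2\delta$. We work on the maximal time interval on which $|\zeta-\zeta(0)|\le\delta L$ and $\Lambda\le c_2$, where $c_2$ is a small absolute constant.

Let $|x|\le8\varrho$ and $|v|\le9\Lambda\varrho$. Then $|h(x+s)-v|\le C\Lambda|s|$ for $|s|\ge\varrho/2$. In the cone $|v|\le|s|/2$ we have $|\p_s^j\mathcal K|\le C|v||s|^{-2-j}$, and $|\p_s^j\p_v^k\mathcal K|\le C|s|^{-1-j-k}$ for $k\ge1$. Hence, at the point $\zeta+(x,v)$,
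\begin{equation}\label{Wr}
|\p_x^jW^\varrho|\le C\Lambda\varrho^{-j}\quad(j=1,2),\qquad|\p_x^j\p_v^kW^\varrho|\le C\varrho^{-j-k}\quad(k\ge1,\ j+k\le2).
\end{equation}
The same holds with $\Lambda$ replaced by any upper bound for it that is at most $c_2$. Likewise,
\[
|W^1(\tau,\zeta)|\le C\Lambda\log(4L),\qquad|(W^\varrho-W^1)(\tau,\zeta)|\le C\Lambda\log(2\varrho).
\]
With \eqref{Winf} and $L\ge\delta^{-2}$, this gives $|\dot\zeta|\le\delta L/2$. Moreover, $|h|\le15\delta L$ by \eqref{slab}.

Suppose that $\Lambda>30\delta$. Then the maximum is attained at a point $x$ with $\varrho:=\langle x\rangle<L/2$. Assume that $h(x)=\Lambda\langle x\rangle$; the other sign is analogous. Then $|h_x|\le\Lambda$ and
\[
h(x+s)-h(x)-sh_x(x)\le\Lambda s^2/2\qquad\text{for $|s|\le\varrho$}.
\]
Where the left-hand side is positive, we also have $|\Delta_sh|\le\Lambda$. So the integral in \eqref{Eg} is at most $C\Lambda\varrho$. The rest of $h_\tau$ equals
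\[
\big[(W^\varrho+W^\infty)(\tau,\zeta+(x,h))-(W^1+W^\infty)(\tau,\zeta)\big]\cdot(-h_x,1),
\]
which is $O(\Lambda\varrho)$ by the preceding bounds. Thus $\dot\Lambda\le C\Lambda$ almost everywhere in $[\Lambda>30\delta]$, and $\Lambda\le C\delta$. For small $\delta$ the time interval is therefore all of $[0,1]$.

The function $h$ solves \eqref{E} with
\[
W(\tau,x,v):=(W^1+W^\infty)(\tau,\zeta+(x,v))-(W^1+W^\infty)(\tau,\zeta).
\]
By \eqref{Winf} and \eqref{Wr}, Proposition \ref{P1} applies with $C\delta$ in place of $\delta$ and an absolute constant $C_*$. Hence $\|h(1)\|_{C^{2,1/4}([-1,1])}\le C\delta$.

The map $x_1\mapsto\zeta_1(1)$ is continuous and moves points by at most $\delta L$, so its range contains $[-L/5,L/5]$. By Step 1, this interval contains the $x$-coordinate of every point of $\Gamma(T)\cap B(Z(T),r/10)$. This proves \eqref{C2}.\medskip

\noindent{\em Step 4: The gradient of $V$.} Now let $h$ be the function in \eqref{C2}. We know that $\|h\|_{C^{2,1/4}([-1,1])}\le C\delta$ and that $|h(x)|\le C\delta|x|$ for $|x|\le L$. Identify $\R^2$ with $\mathbb C$. Then $\ov V$ is holomorphic off $\Gamma(T)$, and
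\[
|\nabla V(P)|=\Big|\int_\R\frac{dy}{(z(y)-P)^2}\Big|.
\]
Since $z(X)$ is a nearest point to $P$, we have $|z(y)-P|\ge|z(y)-z(X)|/2$. By Step 1, $|z(y)-z(X)|\ge r/2$ if $|y-X|>L\ell$. This range therefore contributes at most $Cm_r(T,Z(T))\le C\delta^2/T$.

In the remaining range write
\[
z(X+\ell x)=z(X)+\ell(1+iM)\gamma(x),\qquad P=z(X)+\ell(1+iM)\pi_*,\qquad\gamma(x):=x+\frac{ib}{1+iM}\,h(x).
\]
Its contribution has modulus $T^{-1}|\int_{-L}^L(\gamma-\pi_*)^{-2}dx|$, and $|\gamma(x)-\pi_*|\ge|x|/4$. On $1\le|x|\le L$ we replace $\gamma(x)$ by $x$ at a cost $O(\delta)$, and obtain $(1-\pi_*)^{-1}+(1+\pi_*)^{-1}+O(\delta)$. On $[-1,1]$, integration by parts gives
\[
\int_{-1}^1\frac{dx}{(\gamma-\pi_*)^2}=-\frac1{1-\pi_*}-\frac1{1+\pi_*}+O(\delta)+\int_{-1}^1\frac{(1/\gamma')'}{\gamma-\pi_*}\,dx .
\]
Here $(1/\gamma')'=a\gamma'+O(\delta|x|^{1/4})$ with a constant $|a|\le C\delta$. The integral $\int_{-1}^1\gamma'/(\gamma-\pi_*)\,dx$ is bounded, because $\gamma$ is a Lipschitz graph whose endpoints have distance at least $1/4$ from $\pi_*$. Hence $|\nabla V(P)|\le C\delta/T$, and we fix $\delta$ small.
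\end{proof}

We now verify (a) and (b) for our two classes of data.

\begin{prop}\label{P2}
There are $\e_1>0$ and $T(S)>0$ such that the following holds. Assume either
\begin{itemize}
\item[(A)] $[f_0]_T\le\e_1$, or
\item[(B)] $f_0$ satisfies \eqref{HS} and $T=T(S)$.
\end{itemize}
Let $f$ be a classical solution on $[0,T']$, $T'\le T$. Then, for all $t\in(0,T']$,
\begin{equation}\label{strain}
|\nabla V(t,\cdot)|\le\frac1{2t}\qquad\text{in $\R^2\setminus\Gamma(t)$}.
\end{equation}
For each $X\in\R$, estimate \eqref{C2} holds with $t$ in place of $T$. In it, for some $x_0$, the number $M$ is the slope of the chord of $f_0$ over $[x_0-t,x_0+t]$ in case {\rm(A)}, and $M=f_0'(x_0)$ in case {\rm(B)}. Finally, $|x_0|$ and $|f(t,X)|$ are bounded in terms of $|X|$, $T$, $S$, and local bounds for $|f_0|$.
\end{prop}

\begin{proof}
Choose $x_0$ by Lemma \ref{L1}$(iii)$ for $z_*=z(t,X)$. Since $\delta$ is small, $z_*\in B(Z(t),r/10)$ for every $r\ge t/\delta^2$. It remains to choose $r$ so that (a) and (b) hold on $[0,t]$.\medskip

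\noindent{\em The case {\rm(A)}.} Let $r:=bt/\delta^2$, so that (b) holds. A second difference with step $jy$, $j\in\mathbb N$, is a sum of $j^2$ second differences with step $y$. Hence
\[
|f_0(x+y)-2f_0(x)+f_0(x-y)|\le\e_1y(1+y/t)\qquad\text{for all $y>0$}.
\]
It follows that $f_0$ differs from its chord over an interval $J$ by at most $\e_1|J|(1+|J|/t)$. To see this, take the second difference centered at the point of largest deviation and reaching the nearer endpoint.

Thus the chord slopes over $J$ and over a subinterval of at least half its length differ by at most $C\e_1(1+|J|/t)$. By repeated doubling, the chord slopes over all intervals in $[x_0-10r,x_0+10r]$ of length at least $\ell=t/b^2$ differ from $M$ by at most
\[
C\e_1\big(\log(20r/\ell)+r/t\big)\le C\e_1b/\delta^2 .
\]
This gives (a) if $\e_1=c\delta^3$.

The bound on second differences, with $t=T$, also gives $|f_0(x)|\le C'\langle x\rangle^2$, where $C'$ depends only on $T$ and $\sup_{[-T,T]}|f_0|$. By Lemma \ref{L1}$(iii)$ with $r=t$ and by \eqref{log}, $|z_*-z_0(x_0)|\le C''\log(2+|x_0|)$, with $C''$ of the same kind. The last assertion follows.\medskip

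\noindent{\em The case {\rm(B)}.} Let $r:=c\delta/S$ and $T\le\delta^2r$, and write $b(x):=\langle f_0'(x)\rangle$. The angle $\arctan f_0'$ is $S$-Lipschitz in $x$. Hence the arc joining $z_0(x)$ to any point of $\Gamma(0)\cap B(z_0(x),10r)$ has length at most $20r$. Since $\arsinh f_0'$ is $S$-Lipschitz in arclength, we have $|f_0'-f_0'(x)|\le\delta b(x)$ on this arc. This proves (a). It also shows that $\Gamma(0)\cap B(z_0(x),10r)$ has horizontal extent at most $Cr/b(x)$.

To prove (b), let $\Phi_t$ be the flow of $V^r$. It is bi-Lipschitz with constant $2$. Set
\[
\mathsf m(t,x):=m_r(t,\Phi_t(z_0(x))),\qquad I(t,x):=\int_0^t\mathsf m(s,x)\,ds .
\]
Lemma \ref{L1}$(ii)$ with $\nu=\pm e_1$ gives
\[
\big|\{y:z(t,y)\in B(\Phi_t(z_0(x')),4r)\}\big|\le Cr\big(1/b(x')+I(t,x')\big).
\]
By Lemma \ref{L1}$(iii)$, every point of $\Gamma(t)$ lies in these balls for all $z_0(x')$ in some arc of length $r$. Fubini's theorem therefore yields
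\[
\mathsf m(t,x)\le C\int_\R\frac{1+b(x')I(t,x')}{r^2+|z_0(x')-z_0(x)|^2}\,dx' .
\]
Let $N:=CS/r^2$. Starting from $\mathsf m\le\pi/r$ and using \eqref{HS}, we obtain by induction on $k$
\[
\mathsf m(t,x)\le\frac N{b(x)}\sum_{j<k}\frac{(Nt)^j}{j!}+\frac\pi r\frac{(Nt)^k}{k!}.
\]
So $\mathsf m(t,x)\le Ne^{Nt}/b(x)$, and (b) holds if $T$ is small in terms of $S$.

Finally, $|\nabla\Phi_t(z_0(x))-{\rm Id}|\le CI(t,x)$ by \eqref{dV}. For small $T$ the first component of $x\mapsto\Phi_t(z_0(x))$ thus has derivative at least $1/2$. Together with \eqref{log}, this bounds $|x_0|$, and then $|f(t,X)|$.
\end{proof}

\section{Uniqueness}\label{S5}

\begin{prop}\label{P3}
In the setting of Proposition \ref{P2}, two classical solutions $f,\wt f$ with the same initial value coincide.
\end{prop}

\begin{proof}
In this proof constants may depend on $T$.\medskip

\noindent{\em Step 1: The pressure.} We have $V=\nabla\Pi$ for the continuous potential
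\[
\Pi(t,P):=-\int_\R\Big[\log|z(y)-P|-\tfrac12\log(1+|z(y)|^2)+K_1(z(y))\cdot P\Big]\,dy,
\]
and $\Delta\Pi=2\pi\p_2\mathbf 1_{\Omega_-(t)}$. By Plemelj's formula, the limits of $V$ from $\Omega_\pm(t)$ satisfy
\begin{equation}\label{Pl}
V_+-V_-=-2\pi n/|n|^2,\qquad V_\pm\cdot n=f_t\mp\pi .
\end{equation}
The singular part of $D^2\Pi$ is therefore negative semidefinite. By \eqref{strain},
\begin{equation}\label{sc}
\Pi(t,P')\le\Pi(t,P)+V(t,P)\cdot(P'-P)+\frac{|P'-P|^2}{4t}\qquad\text{for $P\notin\Gamma(t)$, $P'\in\R^2$}.
\end{equation}

A point $P\in\Omega_\pm(t)$ is the endpoint of a vertical segment of length $t$ in $\Omega_\pm(t)$. Along it, $V$ and $V^t$ vary by at most $C$. The mean of $|V-V^t|$ over the segment is also at most $C$, by Fubini's theorem. Hence
\begin{equation}\label{Vb}
|V(t,P)|\le C\big(\log(2+|P|)+|\log t|\big).
\end{equation}
Finally, let $\phi_0(P):=\pi^{-1}(1+|P|^2)^{-2}$. Newton's theorem gives $K_0*\phi_0=K_1$, so that
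\begin{equation}\label{gauge}
\int_{\R^2}V(t,P)\phi_0(P)\,dP=0 .
\end{equation}

\noindent{\em Step 2: The flow.} The Darcy velocity $u:=V\pm\pi e_2$ in $\Omega_\pm(t)$ is divergence free. By \eqref{Pl} and \eqref{strain}, the distance $d$ from a trajectory of $u$ to the interface satisfies $|\dot d|\le d/(2t)$. So trajectories do not reach the interface at positive times.

We obtain an injective flow $X(t,\cdot):\Omega_\pm(0)\to\Omega_\pm(t)$ with Jacobian $1$. Its range has full measure. Indeed, the backward trajectories of the omitted points converge to $\Gamma(0)$, which is a closed null set, and the backward flow preserves area. Thus $X(t,\cdot)$ preserves Lebesgue measure. By \eqref{Vb},
\[
|X(t,a)-a|\le Ct\big(\log(2+|a|)+|\log t|\big)\le\tfrac14\max\{|a|,R_0\}
\]
for a suitable $R_0\ge1$. The same holds for the flow $\wt X$ of $\wt f$. With $B_R:=B(0,R)$, put
\[
\xi:=X-\wt X,\qquad\Theta:=\Pi-\wt\Pi,\qquad N(t):=\sup_{R\ge R_0}R^{-3}\int_{B_R}|\xi(t,a)|^2\,da\le Ct^{3/2}.
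\]

\noindent{\em Step 3: The difference of the pressures.} We show that, for some $\theta(t)\in\R$,
\begin{equation}\label{press}
\|\Theta-\theta\|_{L_2(B_R)}\le CR^2N^{1/2}\qquad\text{for $R\ge R_0$}.
\end{equation}
Let $\psi\in C_0^\infty(B_R)$ be orthogonal to the affine functions, and let $\varphi$ be its Newtonian potential. Then $\|D^2\varphi\|_2\le\|\psi\|_2$, and $|D^j\varphi(P)|\le CR^3\|\psi\|_2|P|^{-2-j}$ for $|P|\ge2R$. This decay and \eqref{Vb} justify integrating by parts:
\[
\int\Theta\psi\,dP=2\pi\int_{\Omega_-(0)}\big[\p_2\varphi(\wt X)-\p_2\varphi(X)\big]\,da .
\]
For $|a|\le8R$ we use the pointwise inequality
\[
|\p_2\varphi(X)-\p_2\varphi(\wt X)|\le C|\xi|\,\big(\mathcal MD^2\varphi(X)+\mathcal MD^2\varphi(\wt X)\big),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator \cite{Ha}. For $|a|>8R$ we use the decay of $D^2\varphi$ and sum over dyadic annuli. Both parts are at most $CR^{3/2}N^{1/2}\|\psi\|_2$.

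By duality, for $R_j:=2^jR_0$ there are affine functions $A_j$ with $\|\Theta-A_j\|_{L_2(B_{R_j})}\le CR_j^{3/2}N^{1/2}$. Summing the differences $A_{j+1}-A_j$ gives $\|\Theta-A_0\|_{L_2(B_R)}\le CR^2N^{1/2}$. By \eqref{gauge},
\[
|\nabla A_0|=\Big|\int(\Theta-A_0)\nabla\phi_0\,dP\Big|\le CN^{1/2},
\]
and \eqref{press} follows. We subtract $\theta$ from $\Theta$.\medskip

\noindent{\em Step 4: Conclusion.} The points $X(t,a)$ and $\wt X(t,a)$ lie in the same fluid, so $\xi_t=V(X)-\wt V(\wt X)$. Applying \eqref{sc} to both solutions gives
\[
\p_t|\xi|^2\le2\big(\Theta(X)-\Theta(\wt X)\big)+|\xi|^2/t .
\]
Let $w(P):=\chi(|P|/4R)$ and $E_R:=\int(w(X)+w(\wt X))|\xi|^2\,da$. The integrand vanishes for $|a|\ge6R$, and $E_R\ge\int_{B_R}|\xi|^2\,da$. Since both flows preserve measure, $\int[(w\Theta)(X)-(w\Theta)(\wt X)]\,da=0$. Therefore
\begin{align*}
\int\big(w(X)+w(\wt X)\big)\big(\Theta(X)-\Theta(\wt X)\big)\,da&=-\int\big(w(X)-w(\wt X)\big)\big(\Theta(X)+\Theta(\wt X)\big)\,da\\
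&\le\frac CR\,\|\xi\|_{L_2(B_{6R})}\|\Theta\|_{L_2(B_{8R})}\le CR^3N .
\end{align*}
By \eqref{Vb}, the time derivative of the weight is $O(1+|\log t|)$. Hence
\[
\frac d{dt}\frac{E_R}t\le C(1+|\log t|)R^3\frac Nt .
\]
As $E_R/t\to0$ for $t\to0$, we may integrate and take the supremum over $R$:
\[
\frac{N(t)}t\le C\int_0^t(1+|\log s|)\frac{N(s)}s\,ds .
\]
Gronwall's lemma gives $N=0$. Thus $X=\wt X$ almost everywhere, and $f=\wt f$.
\end{proof}

\section{Existence and instantaneous real-analyticity}\label{S6}

\begin{lemma}\label{L2}
Let $f^j$ be classical solutions on $[0,T]$ whose initial values all satisfy {\rm(A)}, or all satisfy {\rm(B)}, and converge locally uniformly to $f_0$. Then a subsequence converges locally uniformly on $[0,T]\times\R$ to a classical solution with initial value $f_0$.
\end{lemma}

\begin{proof}
For $(t,X)$ in a compact subset of $(0,T]\times\R$, the numbers $x_0$, $f^j(t,X)$, and $M$ in Proposition \ref{P2} are bounded uniformly in $j$. For $M$ in case (B), note that the integral condition in \eqref{HS} bounds the length of the initial graphs over compact intervals, and hence bounds their slopes there.

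So \eqref{C2} gives local bounds in $C^{2,1/4}$, and \eqref{P} then bounds $f^j_t$. A subsequence converges, together with two spatial derivatives, locally uniformly for $t>0$. The integrand in \eqref{P} is $O(\langle y\rangle^{-2})$ locally uniformly, so the limit solves the equation.

Let $\eta,R>0$. For large $j$, the points $(x,f_0(x)\pm\eta)$ with $|x|\le R$ have distance at least some $2\rho>0$ from the initial graphs. By \eqref{log} and Lemma \ref{L1}$(i)$, they remain above, respectively below, the graph of $f^j(t)$ for a time independent of $j$. This gives uniform convergence up to $t=0$.
\end{proof}

\begin{lemma}\label{L3}
In the setting of Proposition \ref{P2}, $f(t_0,\cdot)$ is real-analytic for each $t_0>0$.
\end{lemma}

\begin{proof}
We use complex notation, so that $n=iz_x$. By \eqref{C2} and the Plemelj--Privalov theorem, the restrictions $V_\pm$ of $V$ to $\Omega_\pm(t)$ and their gradients are continuous up to the interface, jointly in time and space. Extend them across the interface as $C^1$ functions of $P$.

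For $(s,x)$ near $(t_0,x_0)$, $s\le t_0$, solve
\[
\dot P=V_-(t,Q),\qquad\dot Q=V_+(t,P),\qquad P=Q=z(s,x)\quad\text{at $t=s$}.
\]
By \eqref{Pl}, $P$ enters $\Omega_+$ and $Q$ enters $\Omega_-$ transversally, and they stay there until time $t_0$. In these regions the system is holomorphic in $(P,\ov Q)$, so its linearization is complex linear.

By \eqref{Pl} again, $z_t-V_-=\lambda z_x$ and $z_t-V_+=\ov\lambda z_x$, where $\operatorname{Im}\lambda=-\pi/|z_x|^2$. Hence
\[
\p_s(P,\ov Q)=\lambda(s,x)\,\p_x(P,\ov Q)
\]
holds at $t=s$, and therefore at $t=t_0$.

At time $t_0$ put $\Xi:=(P+\ov Q)/2$ and $F:=(P-\ov Q)/(2i)$. For $s=t_0$ we have $\Xi=x$ and $F=f(t_0,x)$. Since $\operatorname{Im}\lambda\ne0$, the map $\Xi$ is a $C^1$ chart onto a one-sided complex neighborhood of $x_0$. As $F$ and $\Xi$ satisfy the same equation, $F$ is a holomorphic function of $\Xi$. It is real on the real axis, and the Schwarz reflection principle completes the proof.
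\end{proof}

Besides \cite{Ma}, we need one continuation result \cite[Theorem 1.2]{CGSV}: an $H^3$-solution of \eqref{M} stays bounded in $H^3$ on a bounded time interval on which $f_x$ is bounded and has a uniform modulus of continuity in $x$. Combined with \cite{Ma}, it shows that for the maximal $H^s$-solution
\begin{equation}\label{cont}
T_+<\infty\quad\Longrightarrow\quad\limsup_{t\to T_+}\big(\|f_x(t)\|_\infty+\|f_{xx}(t)\|_\infty\big)=\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{MT1} and Corollary \ref{Cor}]
First let $f_0\in H^s(\R)$ satisfy $[f_0]_T\le\e_1$. Apply Proposition \ref{P2} to the normalized translate of the maximal solution of \eqref{M}. Since $|M|\le\|f_0'\|_\infty$, we get $|f_x|\le C'$ and $|f_{xx}|\le C'/t$ for $t<\min\{T,T_+\}$, with $C'$ depending on $f_0$. By \eqref{cont}, $T_+>T$.

Now let $f_0\in C(\R)$ satisfy $[f_0]_T\le\e_0$. Mollifying with an even kernel at scale $T$, we write $f_0=g_1+g_2$ with
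\[
|g_1''|\le C\e_0/T,\qquad|g_2|\le\e_0T,\qquad[g_2]_T\le2\e_0 .
\]
For large $j$ the product rule gives $|(\chi(\cdot/j)g_1)''|\le C\e_0/T$ and $[\chi(\cdot/j)g_2]_T\le3\e_0$. So suitable mollifications $f_0^j\in C_0^\infty(\R)$ of $\chi(\cdot/j)f_0$ converge locally uniformly to $f_0$ and satisfy $[f_0^j]_T\le C\e_0$. We fix $\e_0:=\e_1/C$.

The corresponding solutions exist on $[0,T]$, and Lemma \ref{L2} gives $(i)$. Assertion $(ii)$ is Proposition \ref{P3}, and $(iii)$ follows from \eqref{C2} and Lemma \ref{L3}. Assertion $(iv)$ follows from Lemma \ref{L2} and $(ii)$.

For the corollary, note that $[f(t)]_T\le C_sT^{s-3/2}\|f(t)\|_{\dot H^s}$. Hence $(ii)$ can be applied starting at any time $t<T_+$, which gives the uniqueness claim. The remaining claims follow from the first paragraph, applied to $f(t)$.
\end{proof}

\begin{rem}
If $f_0$ is bounded, the maximum principle for \eqref{M} bounds the oscillation of the approximating solutions by $2\|f_0\|_\infty$. The solution in Theorem \ref{MT1} is then bounded. By Section \ref{S2}, its translate with $\dot\xi=-\PV\int K_1(z(t,y))\,dy$ solves the original equation \eqref{M}.
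\end{rem}

\begin{proof}[Proof of Theorem \ref{MT2}]
Parametrize $\Gamma(0)$ by arclength as $(x(s),y(s))$. Let $f_0^j$ be the function whose graph is $(x(s)+s/j,y(s))$. Then $f_0^j\to f_0$ locally uniformly and $|(f_0^j)'|\le j$.

This deformation does not decrease distances between points of the curve. It changes arclength by a factor between $1$ and $2$, and it increases the curvature by at most a constant factor. The new cosine of the tangent angle is comparable to $x'(s)+1/j$. By \eqref{HS},
\[
\int_\R\frac{x'(s')+1/j}{1+|(x,y)(s')-(x,y)(s)|^2}\,ds'\le S\big(x'(s)+1/j\big).
\]
It follows that $f_0^j$ satisfies \eqref{HS} with $CS$ in place of $S$. Let $T$ be the time given by Proposition \ref{P2} for $CS$.

Since $(f_0^j)''$ is bounded, Theorem \ref{MT1} provides a solution $f^j$ for a short time. Proposition \ref{P2} gives $|f^j_{xx}|\le C_j/t$ as long as it exists and $t\le T$. We may therefore restart Theorem \ref{MT1} with time steps that are bounded below, and the pieces agree on overlaps by uniqueness. So $f^j$ exists on $[0,T]$. Lemma \ref{L2} gives $(i)$, and $(ii)$--$(iv)$ follow as before.
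\end{proof}

\section{Nonexistence}\label{S7}

\begin{lemma}\label{L4}
Let $H$ be sufficiently large. Suppose that $f_0\in C(\R)$ equals $-H$ on $[-2H,-2]$, equals $H$ on $[-1,1]$, and vanishes on $[2,2H]$. Then there is no classical solution on $[0,8/\log H]$.
\end{lemma}

\begin{proof}
Suppose there is one, and normalize it. Let $P$ and $Q$ be the $1$-trajectories with $P(0)=(-3,0)$ and $Q(0)=(0,H/2)$. By Lemma \ref{L1}$(i)$, $P(t)\in\Omega_+(t)$ and $Q(t)\in\Omega_-(t)$ throughout.

By \eqref{log}, a $1$-trajectory that meets $B(0,3H)$ moves by at most an absolute constant $D$ during this time. Applying Lemma \ref{L1}$(i)$ to the trajectories through the points $(y,\pm(D+2))$ and $(-y,-H\pm(D+2))$, we get
\[
|f(t,y)|\le D+2,\qquad|f(t,-y)+H|\le D+2\qquad\text{for $D+4\le y\le H$}.
\]
Now consider
\[
\dot P_1-\dot Q_1=\int_\R\big[K_1(z(y)-P)-K_1(z(y)-Q)\big]\cdot e_1\,dy .
\]
The range $|y|\le D+4$ contributes $O(1)$ because $|K_1|\le1$. So does the range $|y|\ge H$, where the integrand is $O(H/y^2)$.

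For $D+4\le|y|\le H$ we have $|z(y)-Q|\ge H/4$, and also $|z(y)-P|\ge H/4$ if $y<0$. These terms contribute $O(1)$. The remaining term is at least
\[
\int_{D+4}^H\frac{y-P_1}{1+(y-P_1)^2+(2D+2)^2}\,dy\ge\log H-C .
\]
So $P_1-Q_1$, which starts at $-3$, vanishes before time $8/\log H$. At that moment $P\in\Omega_+$ lies vertically below $Q\in\Omega_-$. This is impossible for a graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
Fix $\vartheta\in C_0^\infty((0,1),[0,1])$ with maximum $1$. As $\lambda$ runs through $(-\pi/2,\pi/2)$, the primitives of $\tan(\lambda\vartheta)$ form smooth steps of width $1$ and of every height. Their tangent angles have uniformly bounded derivatives.

With three such steps we build $F_H\in C_0^\infty(\R)$, supported in $[-2H-1,2]$ and satisfying the hypothesis of Lemma \ref{L4}, such that $|F_H''|\le C(1+F_H'^2)$.

Let $H_j\to\infty$. Choose $x_j$ so that the intervals $x_j+[-2H_j-1,2H_j]$ are disjoint and tend to infinity, and so that
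\[
\phi(|x|)\ge\|F_{H_j}\|_\infty+\|F_{H_j}'\|_\infty+\|F_{H_j}''\|_\infty
\]
on the $j$-th interval. Then $f_0:=\sum_jF_{H_j}(\cdot-x_j)$ has the stated bounds. The class of classical solutions is invariant under translations. By Lemma \ref{L4}, a classical solution on $[0,T]$ would therefore require $T<8/\log H_j$ for all large $j$, which is impossible for $T>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} H. Abels and B.-V. Matioc, Well-posedness of the Muskat problem in subcritical $L_p$-Sobolev spaces, \emph{European J. Appl. Math.} 33 (2022).
\bibitem{AMW} H. Abels, B.-V. Matioc, and C. Walker, Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$, arXiv:2612.15014.
\bibitem{AN} T. Alazard and Q.-H. Nguyen, Endpoint Sobolev theory for the Muskat equation, \emph{Comm. Math. Phys.} 397 (2023).
\bibitem{Br} Y. Brenier, The least action principle and the related concept of generalized flows for incompressible perfect fluids, \emph{J. Amer. Math. Soc.} 2 (1989).
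\bibitem{Ca} S. Cameron, Global well-posedness for the two-dimensional Muskat problem with slope less than 1, \emph{Anal. PDE} 12 (2019).
\bibitem{Ca2} S. Cameron, Global wellposedness for the 3D Muskat problem with medium size slope, arXiv:2002.00508.
\bibitem{CCFGL} \'A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, and M. L\'opez-Fern\'andez, Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves, \emph{Ann. of Math.} 175 (2012).
\bibitem{Ch} B.-L. Chen, Strong uniqueness of the Ricci flow, \emph{J. Differential Geom.} 82 (2009).
\bibitem{CNX} K. Chen, Q.-H. Nguyen, and Y. Xu, The Muskat problem with $C^1$ data, \emph{Trans. Amer. Math. Soc.} 375 (2022).
\bibitem{CGSV} P. Constantin, F. Gancedo, R. Shvydkoy, and V. Vicol, Global regularity for 2D Muskat equations with finite slope, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017); arXiv:1507.01386.
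\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{CG} D. C\'ordoba and F. Gancedo, Contour dynamics of incompressible 3-D fluids in a porous medium with different densities, \emph{Comm. Math. Phys.} 273 (2007).
\bibitem{DLL} F. Deng, Z. Lei, and F. Lin, On the two-dimensional Muskat problem with monotone large initial data, \emph{Comm. Pure Appl. Math.} 70 (2017).
\bibitem{GGHP} E. Garc\'ia-Ju\'arez, J. G\'omez-Serrano, S. V. Haziot, and B. Pausader, Desingularization of small moving corners for the Muskat equation, \emph{Ann. PDE} 10 (2024).
\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996).
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
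\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{Ma} B.-V. Matioc, The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results, \emph{Anal. PDE} 12 (2019).
\bibitem{Mu} M. Muskat, Two fluid systems in porous media. The encroachment of water into an oil sand, \emph{Physics} 5 (1934).
\bibitem{Pe} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.
\bibitem{Sa} O. S\'anchez, Unbounded solutions for the Muskat problem, arXiv:2312.08347.
\bibitem{Sav} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007).
\bibitem{Sh} J. Shi, Regularity of solutions to the Muskat equation, \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{Zl} A. Zlato\v{s}, The 2D Muskat problem I: Local regularity on the half-plane, plane, and strips, arXiv:2401.14659.
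\end{thebibliography}

\end{document}
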